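\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LG}{{\mathbb{LG}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\heading}[1]{\par\vskip 2mm\noindent\fbox{\it #1}\ }
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
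\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{EPW-sextics: a short proof of the taxonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A construction of Eisenbud, Popescu and Walter~\cite{epw} attaches a sextic hypersurface in $\PP^5$ to a general Lagrangian subspace of $\bw^3\CC^6$. O'Grady~\cite{duke} proved that these EPW-sextics are doubly covered by hyperk\"ahler $4$-folds. As a first step towards their moduli and periods, he classified in~\cite{tax} the Lagrangians that contain a positive-dimensional family of classes of decomposable vectors. We give a short, self-contained proof of that classification.

Fix a complex vector space $V$ of dimension $6$ and an isomorphism $\bw^6V\cong\CC$. The wedge product is then a symplectic form $(\,,)$ on $\bw^3V$. Let $\LG$ be the $55$-dimensional variety of Lagrangian subspaces. For any subspace $L\subset\bw^3V$ consider the scheme
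\[
\Theta_L:=\PP(L)\cap\Gr(3,V),
\]
and put
\[
\Sigma_\infty:=\{A\in\LG\mid \dim\Theta_A>0\}.
\]
The main theorem of~\cite{tax} says that $\Sigma_\infty$ has exactly twelve irreducible components $\BB_X$, one for each of twelve Types $X$ of curves in $\Gr(3,V)$, and gives their dimensions. This is Theorem~\ref{thm:main} below. Six Types consist of rational curves, of degrees $1,2,3,3,4,6$, and six of elliptic curves, of degrees $5,5,6,8,9,9$. If the curves of Type $X$ have degree $e$ and genus $g$, then
\begin{equation}\label{codim}
\cod(\BB_X,\LG)=2e+5(1-g).
\end{equation}
This agrees with~\cite{tax} except for the rational quartics, where it corrects the codimension from $9$ to $13$; see Remark~\ref{rmk:thirteen}. We also recover the classification of the one-dimensional components of $\Theta_A$ (Theorem~\ref{thm:curves}) and the description of $\Theta_A$ for general $A\in\BB_X$ (Proposition~\ref{prp:general}).

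These results have been used in~\cite{moduli,kap}, and the companion problem of finite $\Theta_A$ has been studied in~\cite{dm,incident,dggkw,kv}, but we know of no proof other than the original one. That proof starts from Morin's list~\cite{morin} of the six maximal irreducible families of pairwise incident planes in $\PP^5$, and classifies the one-dimensional components of $\Theta_A$. It then has two long further stages. One determines, Type by Type, the variety of planes that meet all the planes of a given curve, in order to find a Lagrangian containing that curve and nothing else. The other analyzes the components of $\Theta_A$ of dimension at least $2$, which requires a study of surfaces in linear sections of $\Gr(2,5)$ and $\PP^2\times\PP^2$. We simplify the argument in three ways.
\begin{enumerate}
\item[(1)] For \emph{every} isotropic $L$, the general Lagrangian $A\supset L$ has $\Theta_A=\Theta_L$ as sets. This follows by differentiating along a one-parameter group of transvections (Lemma~\ref{lmm:bertini}), and it replaces the first long stage.
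\item[(2)] If $L\subset A$ is minimal with $\Theta_L$ infinite, then $\Theta_L$ has dimension $1$. Hence the second long stage can be dropped. We neither use nor reprove the flag conditions that~\cite{tax} obtains in it.
\item[(3)] Each of Morin's families is a del Pezzo variety $M\subset\PP^9$. Its curve sections give an elliptic Type, and the six elliptic Types are handled together. Only curves with a smaller span than a curve section have to be identified individually.
\end{enumerate}
Morin's Theorem is quoted without proof in~\cite{tax}. We prove it for curves, which is all we need, by reducing it to a functional equation. We know Morin's paper only through the accounts in~\cite{tax,sierra}, and have not compared this argument with his.

Several ingredients are O'Grady's. They include the Types and their names, the plan of going through Morin's list for curves that are components of linear sections, the realization of the rational Types inside the Veronese families, and the use of degrees to separate the $\BB_X$. Lemma~\ref{lmm:bertini} rests on the well-known fact that $\Gr(3,6)$ is a Legendrian variety~\cite{lm}. It is related to Buczy\'nski's observation~\cite{buc} that the Legendrian property survives taking a general hyperplane section and projecting.

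Section~\ref{sec:linear} contains Lemma~\ref{lmm:bertini} and a description of Morin's families. The main theorem is proved in Section~\ref{sec:sigma}. The Appendix is devoted to Morin's Theorem, and a reader who accepts that theorem may skip it.

\vskip 3mm\noindent
{\bf Notation and conventions:} We work over $\CC$. Points $W\in\Gr(3,V)$ are called \emph{planes}. For $C\subset\Gr(3,V)$ we write $L_C\subset\bw^3V$ for the span of the lines $\bw^3W$, $W\in C$. Two planes meet if and only if their Pl\"ucker vectors are orthogonal, so $L_C$ is isotropic if and only if the planes of $C$ are pairwise incident. \emph{Duality} is the map $W\mapsto\Ann W$. It is induced by the isomorphism $\bw^3V\cong\bw^3V^\vee$ defined by $(\,,)$, so it preserves spans and isotropy.

\section{Isotropic linear sections of $\Gr(3,V)$}\label{sec:linear}

\subsection{The general Lagrangian through a subspace}

The affine tangent space to $\Gr(3,V)$ at $W$ is
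\[
S_W:=(\bw^2W)\wedge V.
\]
It has dimension $10$ and is isotropic because $\bw^4W=0$, so it is Lagrangian. The affine tangent space to $\Theta_L$ at $W$ is $L\cap S_W$. If $L$ is isotropic of dimension $\ell$, then
\[
\LG_L:=\{A\in\LG\mid A\supset L\}
\]
is the Lagrangian Grassmannian of $L^\perp/L$. It is smooth and irreducible, of dimension $\binom{11-\ell}{2}$.

\begin{lmm}\label{lmm:bertini}
Let $L\subset\bw^3V$ be isotropic.
\begin{enumerate}
\item[(1)] For general $A\in\LG_L$ we have $\Theta_A=\Theta_L$ as sets.
\item[(2)] Given $W\in\Theta_L$, for general $A\in\LG_L$ we have $A\cap S_W=L\cap S_W$.
\end{enumerate}
\end{lmm}

\begin{proof}
Suppose that (1) fails. Then the variety of pairs $(W,A)$ with $A\in\LG_L$ and $W\in\Theta_A\setminus\Theta_L$ dominates $\LG_L$. By generic smoothness it has a local holomorphic section. So for $A$ near some $A_0\in\LG_L$ there is a decomposable vector $w(A)\in A\setminus L$ depending holomorphically on $A$. Let $w:=w(A_0)$, and let $W$ be the corresponding plane.

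As $w\notin L$, there is $u\in L^\perp$ with $(w,u)\ne0$. The transvections $g_t(\alpha):=\alpha+t(\alpha,u)u$ are symplectic and fix $L$ pointwise. Write $w(g_tA_0)=g_t(\alpha_t)$ with $\alpha_t\in A_0$. The derivative at $t=0$ of this path of decomposable vectors is
\[
\dot\alpha_0+(w,u)u\in S_W,\qquad \dot\alpha_0\in A_0 .
\]
Now $w$ lies in both of the Lagrangians $S_W$ and $A_0$. Pairing with $w$ therefore gives $(w,u)^2=0$, a contradiction.

For (2), note that the image of $S_W\cap L^\perp$ in $L^\perp/L$ is isotropic. Hence it meets a general Lagrangian $A/L$ only in $0$.
\end{proof}

\subsection{Morin's families}

Consider the maps
\[
i_+(u):=u\wedge\CC^4\subset\bw^2\CC^4,\qquad
k(l):=l\cdot\CC^3\subset\Sym^2\CC^3,\qquad
h(\varphi):=\Sym^2(\ker\varphi)\subset\Sym^2\CC^3,
\]
defined on $\PP^3$, $\PP^2$ and $(\PP^2)^\vee$ respectively. The Pl\"ucker line bundle pulls back to $\cO(2)$, $\cO(3)$ and $\cO(3)$. The maps are equivariant, and the sections of these line bundles form irreducible representations. So all three maps are given by complete linear systems.

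A \emph{model} is one of the subvarieties $M\subset\Gr(3,V)$ listed in Table~\ref{tbl:models}. In the last three rows, any isomorphism of $V$ with $\bw^2\CC^4$ or $\Sym^2\CC^3$ is allowed.

\begin{table}[ht]
\caption{The six kinds of models}\label{tbl:models}
\vskip 1mm\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllcc}
\toprule
Type & $M$ & embedded in $\PP^9$ as & degree $d$ & $p$\\
\midrule
$\cA$ & $J_v:=\{W\mid v\in W\}$, $v\neq 0$ & $\Gr(2,5)$ & 5 & 5\\
$\cA^\vee$ & $\Gr(3,E)$, $\dim E=5$ & $\Gr(2,5)$ & 5 & 5\\
$\cC_2$ & $I_U:=\{W\mid\dim (W\cap U)\ge2\}$, $\dim U=3$ & cone over $\PP^2\times\PP^2$ & 6 & 9\\
${\bf S}$ & image of $i_+$ & $(\PP^3,\cO(2))$ & 8 & 20\\
${\bf T}$ & image of $k$ & $(\PP^2,\cO(3))$ & 9 & 27\\
${\bf T}^\vee$ & image of $h$ & $(\PP^2,\cO(3))$ & 9 & 27\\
\bottomrule
\end{tabular}
\end{table}

The cone $I_U$ spans $\PP(S_U)$. Its vertex is $U$, and its base is the Segre variety in the projectivization of $S_U/\bw^3U=\bw^2U\otimes(V/U)$. To give a model is to give, according to its Type, a point, a hyperplane, a plane, a smooth quadric with one of its two families of planes, or (for the last two Types) a Veronese surface in $\PP(V)$. The column $p$ is the number of parameters of these data. Duality exchanges $\cA$ with $\cA^\vee$ and ${\bf T}$ with ${\bf T}^\vee$, and preserves the other two Types.

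Any two planes of a model meet. In the last three rows they share $u\wedge u'$, $ll'$, and the square of $\ker\varphi\cap\ker\varphi'$ respectively. These intersection points fill a fourfold for ${\bf T}$ and a surface for ${\bf T}^\vee$, so no model has two Types. Reading off the table, we see that in all six cases
\begin{equation}\label{delpezzo}
L_M\in\LG,\qquad \dim M=11-d .
\end{equation}
By adjunction, the smooth curve sections of $M$ have genus $1$.

\begin{clm}\label{clm:model}
For every model, $\Theta_{L_M}=M$ as schemes.
\end{clm}

\begin{proof}
Like that of any Pl\"ucker, Segre or Veronese variety, the ideal of $M$ in $\PP(L_M)$ is generated by quadrics. These quadrics form an irreducible representation of the stabilizer of $M$. Up to duals, it is $\bw^4\CC^5$, $\bw^2\CC^3\otimes\bw^2\CC^3$, or one of the Schur modules ${\mathbb S}_{2,2}\CC^4$, ${\mathbb S}_{4,2}\CC^3$, for $d=5,6,8,9$ respectively. The restrictions to $L_M$ of the Pl\"ucker quadrics form a subrepresentation. It is non-zero, because $\Gr(3,V)$ contains no $\PP^9$.
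\end{proof}

The next result is proved in the Appendix.

\begin{thm}[Morin~\cite{morin}]\label{thm:morin}
Every irreducible curve of pairwise incident planes lies in a model.
\end{thm}

\section{Lagrangians in $\Sigma_\infty$}\label{sec:sigma}

\subsection{The twelve Types}

\begin{dfn}
Let $X$ be a Type in Table~\ref{tbl:models}. A curve of the \emph{elliptic Type} $X$ is a smooth irreducible curve $M\cap\PP(L)$ spanning $\PP(L)$, where $M$ is a model of Type $X$ and $L\in\Gr(d,L_M)$. By Bertini's Theorem a general $L$ gives such a curve.

Let $X$ be a Type in Table~\ref{tbl:rational}. A curve of the \emph{rational Type} $X$ is the closure of the family $\{W_t\}$ shown there, for some basis $v_0,\dots,v_5$ of $V$ or, in the last row, some isomorphism $V\cong\bw^2\CC^4$.
\end{dfn}

\begin{table}[ht]
\caption{The six rational Types}\label{tbl:rational}
\vskip 1mm\centering\small
\renewcommand{\arraystretch}{1.3}
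\begin{tabular}{llcl}
\toprule
Type & $W_t$ & degree $e$ & realization\\
\midrule
$\cF_1$ & $\la v_0,\ v_1,\ v_2+tv_3\ra$ & 1 & a line\\
$\cD$ & $\la v_0,\ v_1+tv_2,\ v_3+tv_4\ra$ & 2 & $i_+(\text{line})$\\
$\cE_2$ & $\la v_0,\ v_1+tv_2,\ v_3+tv_4+t^2v_5\ra$ & 3 & $h(\text{line})$\\
$\cE_2^\vee$ & $\la v_0+tv_1,\ v_1+tv_2,\ v_3+tv_4\ra$ & 3 & $k(\text{line})$\\
${\bf Q}$ & $\la v_0+tv_1,\ v_1+tv_2,\ v_3+tv_4+t^2v_5\ra$ & 4 & $i_+(\text{conic})$\\
${\bf R}$ & $i_+(1,t,t^2,t^3)$ & 6 & $i_+(\text{twisted cubic})$\\
\bottomrule
\end{tabular}
\end{table}

To check the last column, take bases $u_0,\dots,u_3$ of $\CC^4$ and $z_0,z_1,z_2$ of $\CC^3$. Put $u=u_0+tu_1$, $u'=u+t^2u_2$ and $l=z_0+tz_1$. Rows two to five are then
\[
\la u_0\wedge u_1,\,u\wedge u_2,\,u\wedge u_3\ra,\quad
\la z_2^2,\,z_2l,\,l^2\ra,\quad
\la z_0l,\,z_1l,\,z_2l\ra,\quad
\la t^{-1}u_0\wedge u',\,u'\wedge u_2,\,u'\wedge u_3\ra .
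\]
In particular all the curves in Table~\ref{tbl:rational} are rational normal curves. Duality preserves $\cF_1$ and $\cD$, and exchanges $\cE_2$ with $\cE_2^\vee$.

\begin{clm}\label{clm:types}
Let $C$ be a curve of one of the twelve Types, and let $L=L_C$.
\begin{enumerate}
\item[(1)] $L$ is isotropic, and $\Theta_L=C$ as schemes.
\item[(2)] If $C$ is elliptic, it determines the model $M$ of which it is a section.
\item[(3)] $C$ has only one Type.
\end{enumerate}
\end{clm}

\begin{proof}
(1) This is clear for a line, and follows from Claim~\ref{clm:model} for the elliptic Types. For the other Types use Claim~\ref{clm:model} and the realizations: a line, conic or twisted cubic in $\PP^3$ is cut out as a scheme by quadrics, and a line in $\PP^2$ by cubics.

(2) Let $W\in C$. The affine tangent space $L_M\cap S_W$ to $M$ has dimension at least $12-d$. It meets $L$ in $L\cap S_W$, which has dimension $2$. Since $\dim L=d$, we get
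\[
L_M=L+(L_M\cap S_W)\subset L+(L^\perp\cap S_W).
\]
The right-hand side is isotropic, so equality holds. Thus $C$ determines $L_M$, and hence $M$.

(3) Degree and genus determine the Type up to duality. Dual elliptic Types are separated by~(2). The planes of a curve of Type $\cE_2$ span $V$, while those of a curve of Type $\cE_2^\vee$ do not.
\end{proof}

\subsection{Curves that are components of $\Theta_L$}

The following theorem applies in particular to every one-dimensional component of every $\Theta_A$.

\begin{thm}\label{thm:curves}
Let $C\subset\Gr(3,V)$ be an irreducible curve such that $L:=L_C$ is isotropic and $C$ is an irreducible component of $\Theta_L$. Then either $C$ has one of the six rational Types, or there is a model $M$ with $L\subset L_M$ and $\dim L=\deg M$.
\end{thm}

\begin{proof}
Let $\ell:=\dim L$, and let $M$ be a model of degree $d$ containing $C$. By~\eqref{delpezzo}, every component of $\Theta_L=M\cap\PP(L)$ has dimension at least $(11-d)-(10-\ell)$. Hence $\ell\le d$. So we may assume that
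\begin{equation}\label{small}
\ell<\deg M\quad\text{for every model $M\supset C$,}
\end{equation}
and we must show that $C$ has a rational Type. By Theorem~\ref{thm:morin} some model contains $C$. We take the models in order, assuming at each step that the earlier cases do not apply.

\heading{$C\subset J_v$} Here $\ell\le4$. We view $L$ as a subspace of $\bw^2(V/\CC v)$, where $\Theta_L$ is defined by the quadratic equations $\beta\wedge\beta=0$. So $C$ is a line, a conic, a twisted cubic, or the complete intersection of two quadrics $q_1,q_2$ in $\PP^3$. Moreover
\begin{equation}\label{notfour}
\text{if $\ell=4$, then $L\not\subset\bw^2U$ for every $4$-dimensional $U\subset V/\CC v$,}
\end{equation}
since otherwise $\Theta_L\subset\PP^3$ would be defined by one equation.

In the complete intersection case, $\beta\wedge\beta=q_1(\beta)\eta_1+q_2(\beta)\eta_2$ on $L$, with $\eta_i\in\bw^4(V/\CC v)$. We have $\eta_1\ne0$ because $C$ is a component of $\Theta_L$, so $\eta_1$ spans $\bw^4U$ for some $4$-dimensional $U$. Every $\beta\in L$ with $q_2(\beta)=0\neq q_1(\beta)$ then lies in $\bw^2U$. Such $\beta$ span $L$, contradicting~\eqref{notfour}.

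Thus $C$ is a rational normal curve of degree $e=\ell-1\le3$. The bundle on $C$ with fibres $W/\CC v$ splits as $\cO(-a)\oplus\cO(-b)$, with $0\le a\le b$ and $a+b=e$. This means that
\[
W_t=\la v,\ x_0+\dots+t^ax_a,\ y_0+\dots+t^by_b\ra .
\]
Let $U\subset V/\CC v$ be the span of the $e+2$ vectors $x_i,y_j$. If $e=1$ we have Type $\cF_1$. If $e\ge2$, then $a\ge1$ and $\dim U\ge4$, since otherwise all of $\PP(L)$ would lie in the Grassmannian. If $e=3$, then $\dim U=5$ by~\eqref{notfour}. So the $x_i,y_j$ are independent, and we have Type $\cD$ or $\cE_2$.

\heading{$C\subset\Gr(3,E)$} By duality $C$ has Type $\cF_1$, $\cD$ or $\cE_2^\vee$.

\heading{$C\subset I_U$} Here $\ell\le5$. If $\PP(L)$ contained the vertex, $\Theta_L$ would be a cone and $C$ a line, which lies in some $J_v$. So projection from the vertex is injective on $L$, and it embeds $C$ in $\PP(\bw^2U)\times\PP(V/U)$. Neither projection of $C$ is contained in a line, for otherwise $C$ would lie in some $J_v$ or some $\Gr(3,E)$. The projections thus give two base-point-free $3$-dimensional spaces $N_i\subset H^0(\cL_i)$ on the normalization of $C$, with $\dim N_1N_2=\ell\le5$.

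We claim that the two linear systems coincide. By symmetry assume $\deg\cL_1\ge\deg\cL_2$. Given $0\neq s\in N_1$, choose $s'\in N_1$ having no zero in common with $s$. The $3$-dimensional spaces $sN_2$ and $s'N_2$ meet, so $s\tau'=s'\tau$ for some non-zero $\tau,\tau'\in N_2$. Then $\tau/s=\tau'/s'$ is a non-zero regular section of $\cL_2\otimes\cL_1^{-1}$. Hence $\cL_1\cong\cL_2$, and under this isomorphism $s$ is proportional to $\tau\in N_2$. This proves the claim. Since $\dim N_1N_1\le5$, we conclude that $C$ is the graph of a projectivity $\PP(\bw^2U)\to\PP(V/U)$ restricted to a smooth conic.

Every hyperplane of $S_U$ transversal to $\bw^3U$ equals $\bw^2U\wedge U'$ for some complement $U'$ of $U$. Indeed, replacing $U'$ by the graph of $\phi\colon U'\to U$ replaces $\bw^2U\wedge U'$ by the graph of $\beta\otimes u'\mapsto\beta\wedge\phi(u')$, and every linear map $\bw^2U\otimes U'\to\bw^3U$ has this form. So we may assume $L\subset\bw^2U\wedge U'$. Then $C=\{\beta(t)\wedge u'(t)\}$, where $\beta(t)$ and $u'(t)$ parametrize smooth conics in $\PP(\bw^2U)$ and $\PP(U')$. In suitable bases $\beta(t)=(v_0+tv_1)\wedge(v_1+tv_2)$ and $u'(t)=v_3+tv_4+t^2v_5$. This is Type ${\bf Q}$.

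\heading{$C=i_+(\Gamma)$} The curve $\Gamma\subset\PP^3$ lies in no plane $\PP(H)$, for otherwise $C\subset I_U$ with $U=\bw^2H$. By~\eqref{small} it lies on $10-\ell\ge3$ independent quadrics. So it is a twisted cubic, and $C$ has Type ${\bf R}$.

\heading{$C=k(\Gamma)$ or $C=h(\Gamma)$} We show that $C$ falls under an earlier case. By duality we may take $C=k(\Gamma)$. By~\eqref{small}, $\Gamma$ lies on two independent cubics, so it is a line or a conic. If $\Gamma=\PP(H)$ is a line, all planes of $C$ lie in the hyperplane $H\cdot\CC^3$. If $\Gamma$ is the conic $l^{T}l=0$, view $V$ as the space of symmetric $3\times3$ matrices. For $l\in\Gamma$ and $Z=lm^T+ml^T\in k(l)$ we have $\tr Z=2\,l^Tm$ and $\tr (Z^2)=2(l^Tm)^2$. So the planes of $C$ lie on the smooth quadric $2\tr(Z^2)=(\tr Z)^2$, and $C$ lies in a model of Type ${\bf S}$.
\end{proof}

\subsection{The loci $\BB_X$ and their dimensions}

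Let $\cH_X$ be the set of curves of Type $X$, viewed in the Hilbert scheme of $\Gr(3,V)$. It is irreducible and constructible: it is a $PGL(V)$-orbit if $X$ is rational, and the image of an open subset of $PGL(V)\times\Gr(d,10)$ if $X$ is elliptic. Hence so is the bundle
\[
P_X:=\{(C,A)\mid C\in\cH_X,\ A\in\LG_{L_C}\}.
\]

\begin{dfn}
$\BB_X\subset\LG$ is the closure of the image of $P_X$.
\end{dfn}

\begin{clm}\label{clm:schubert}
Let $M$ be a model of Type $X$ and degree $d$, and let $A\in\LG$. If $\dim(A\cap L_M)\ge d$, then $A\in\BB_X$.
\end{clm}

\begin{proof}
The pairs $(L,A)$ with $L\in\Gr(d,L_M)$ and $A\in\LG_L$ form an irreducible variety. For a general pair, $\Theta_L$ is a curve of Type $X$.
\end{proof}

\begin{prp}\label{prp:general}
Let $X$ be any of the twelve Types. Then $\BB_X$ is irreducible, of codimension~\eqref{codim}. For general $A\in\BB_X$ the scheme $\Theta_A$ is generically reduced, and its support is a curve of Type $X$.
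\end{prp}

\begin{proof}
Let $C\in\cH_X$. By Claim~\ref{clm:types}(1) and Lemma~\ref{lmm:bertini}, for general $A\supset L_C$ the scheme $\Theta_A$ has support $C$ and is smooth at some point. This is a constructible condition on $(C,A)$, so it holds at the general point of $P_X$. This proves the last assertion. It also shows that $P_X\to\BB_X$ is generically injective, so that
\[
\dim\BB_X=\dim\cH_X+\binom{11-\ell}{2},\qquad \ell=\dim L_C .
\]
It remains to find $\dim\cH_X$.

\emph{Elliptic Types.} By Claim~\ref{clm:types}(2), $\dim\cH_X=p+d(10-d)$.

\emph{Types $\cF_1,\cD,\cE_2$.} The formula for $W_t$ involves $e+3$ independent vectors. They define an embedding in $V\otimes\cO_{\PP^1}$ of the bundle
\[
\cE=\cO^2\oplus\cO(-1),\qquad\cO\oplus\cO(-1)^2,\qquad\cO\oplus\cO(-1)\oplus\cO(-2)
\]
respectively. Two embeddings give the same curve exactly when they differ by automorphisms of $\cE$ and of $\PP^1$. So $\dim\cH_X=6(e+3)-\dim\Aut\cE-3$, where $\dim\Aut\cE=9,9,10$. Type $\cE_2^\vee$ follows by duality.

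\emph{Type ${\bf Q}$.} We use the description found in the proof of Theorem~\ref{thm:curves}. The curve determines $U$, which is the span of the intersections $W_s\cap W_t$, $s\neq t$. So the curve is equivalent to the following data: $U$, a conic in $\PP(\bw^2U)$, a projectivity, and a lift of a $5$-dimensional subspace from $S_U/\bw^3U$ to $S_U$. These depend on $9+5+8+5=27$ parameters.

\emph{Type ${\bf R}$.} The stabilizer of $C$ in $PGL(V)$ maps onto $\Aut C=PGL_2$. An element of the kernel fixes all the points $W_s\cap W_t$, $s\ne t$. They form an irreducible set spanning $\PP(V)$, so the kernel is trivial. Hence $\dim\cH_{\bf R}=35-3$.

The results are collected in Table~\ref{tbl:dim}, and they agree with~\eqref{codim}.
\end{proof}

\begin{table}[ht]
\caption{The dimension count (dual Types omitted)}\label{tbl:dim}
\vskip 1mm\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc@{\qquad}cccc}
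\toprule
$X$ & $\cF_1$ & $\cD$ & $\cE_2$ & ${\bf Q}$ & ${\bf R}$ & $\cA$ & $\cC_2$ & ${\bf S}$ & ${\bf T}$\\
\midrule
degree & 1 & 2 & 3 & 4 & 6 & 5 & 6 & 8 & 9\\
$\ell$ & 2 & 3 & 4 & 5 & 7 & 5 & 6 & 8 & 9\\
$\dim\cH_X$ & 12 & 18 & 23 & 27 & 32 & 30 & 33 & 36 & 36\\
$\binom{11-\ell}{2}$ & 36 & 28 & 21 & 15 & 6 & 15 & 10 & 3 & 1\\
\midrule
$\cod(\BB_X,\LG)$ & 7 & 9 & 11 & 13 & 17 & 10 & 12 & 16 & 18\\
\bottomrule
\end{tabular}
\end{table}

\begin{rmk}
Our $\BB_X$ are those of~\cite{tax}. There the first five rational Types are described by the scrolls that their planes sweep out, and Table~\ref{tbl:rational} writes those scrolls in coordinates. For the elliptic Types, \cite{tax} also admits singular curves with a $d$-dimensional span; by Claim~\ref{clm:schubert} this does not enlarge $\BB_X$. Finally, \cite{tax} requires the curve to be a component of $\Theta_A$; by Proposition~\ref{prp:general} this does not shrink $\BB_X$.
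\end{rmk}

\begin{rmk}\label{rmk:thirteen}
The table of codimensions in the arXiv version of~\cite{tax} gives $9$ for $\BB_{\bf Q}$. A cruder count confirms that this is too small. Every curve of Type ${\bf Q}$ is $i_+(\text{conic})$, so $\dim\cH_{\bf Q}\le20+8$ and $\cod\BB_{\bf Q}\ge55-28-15=12$.
\end{rmk}

\subsection{The irreducible components of $\Sigma_\infty$}

\begin{thm}[O'Grady~\cite{tax}]\label{thm:main}
We have
\[
\Sigma_\infty=\BB_{\cF_1}\cup\BB_{\cD}\cup\BB_{\cE_2}\cup\BB_{\cE_2^\vee}\cup\BB_{\bf Q}\cup\BB_{\bf R}\cup
\BB_{\cA}\cup\BB_{\cA^\vee}\cup\BB_{\cC_2}\cup\BB_{\bf S}\cup\BB_{\bf T}\cup\BB_{{\bf T}^\vee}.
\]
These twelve closed sets are irreducible, and none of them contains another. Their codimensions in $\LG$ are $7,9,11,11,13,17,10,10,12,16,18,18$ respectively.
\end{thm}

\begin{proof}
Irreducibility and the codimensions are given by Proposition~\ref{prp:general}. By semicontinuity of fibre dimension $\Sigma_\infty$ is closed, so it contains every $\BB_X$.

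Conversely, let $A\in\Sigma_\infty$, and choose a minimal subspace $L\subset A$ with $\Theta_L$ infinite. Every hyperplane of $\PP(L)$ meets $\Theta_L$ in a finite set. Hence $\dim\Theta_L=1$, and any one-dimensional component $C$ of $\Theta_L$ spans $\PP(L)$. Apply Theorem~\ref{thm:curves} to $C$. In the first case $A$ lies in some $\BB_X$ by definition, and in the second case by Claim~\ref{clm:schubert}.

Finally suppose that $\BB_X\subset\BB_Y$, and write $e_X,g_X,e_Y,g_Y$ for the degrees and genera of the two Types. Let $A\in\BB_X$ be general, so that $\Theta_A$ is generically reduced and supported on a curve $C$ of Type $X$. Since $A\in\BB_Y$ and the Hilbert scheme is proper, $\Theta_A$ contains a flat limit $C'$ of curves of Type $Y$. Then $C\subset C'$, and the kernel of $\cO_{C'}\to\cO_C$ has finite length. Comparing Hilbert polynomials gives $e_Y=e_X$ and $g_Y\le g_X$. By~\eqref{codim} we get $\dim\BB_Y\le\dim\BB_X$, so $\BB_X=\BB_Y$. For a general point $A$ of this set, the support of $\Theta_A$ has both Type $X$ and Type $Y$. Therefore $X=Y$, by Claim~\ref{clm:types}(3).
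\end{proof}

\section{Appendix: Morin's Theorem}

For a rational function $a$ on a curve, let $\Delta a$ be the function $a(x)-a(y)$ of two points. For non-constant $a,b$ write $a\sim b$ if $\CC(a)=\CC(b)$, that is, if $b$ is a M\"obius transform of $a$. The count in the next proof is modelled on Scorza's description~\cite{scorza} of the groups that are unions of three proper subgroups. The commutation step is the one familiar from the Mermin--Peres magic square.

\begin{lmm}\label{lmm:functional}
Let $a_1,a_2,a_3,b_1,b_2,b_3$ be rational functions of the same degree $n\ge1$ on a smooth connected projective curve $\Gamma$, which together generate its function field $K$. Suppose that
\[
\Delta a_1\,\Delta a_2\,\Delta a_3+\Delta b_1\,\Delta b_2\,\Delta b_3=0 .
\]
Then $a_i\sim b_j$ for some $i,j$.
\end{lmm}

\begin{proof}
Suppose not. Let $x\in\Gamma$ be general, and let $A_i$ and $B_j$ be the fibres of $a_i$ and $b_j$ through $x$. The intersection of any collection of these sets has $[K:K']$ elements, where $K'$ is the field generated by the corresponding functions. Comparing zeros in $y$, we get the equality of divisors
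\begin{equation}\label{fibres}
A_1+A_2+A_3=B_1+B_2+B_3 .
\end{equation}

We have $|A_1\cap B_j|=n/k_j$, where $k_j:=[\CC(a_1,b_j):\CC(a_1)]\ge2$. These three sets cover $A_1$ and all contain $x$. So $\sum 1/k_j>1$, and we may assume $k_1=2$. Then $b_1$ has degree at most $2$ over $\CC(a_1,b_j)$, so at least half of $A_1\cap B_j$ lies in $B_1$. Therefore
\[
\frac n2=|A_1\setminus B_1|\le\sum_{j=2,3}|(A_1\cap B_j)\setminus B_1|\le\frac n{2k_2}+\frac n{2k_3}\le\frac n2 .
\]
Equality holds throughout. Hence $k_2=k_3=2$, $|A_1\cap B_1\cap B_2|=n/4$ and $A_1\cap B_2\cap B_3\subset B_1$. Since all $k_j$ equal $2$, we may permute the $b_j$, and so $A_1\cap B_1\cap B_2\subset B_3$ too. By~\eqref{fibres} a point lying in all the $B_j$ lies in all the $A_i$, and hence equals $x$. Thus $n=4$, and the $\CC(a_1,b_j)$ are three distinct quadratic extensions of $\CC(a_1)$. It follows that $K/\CC(a_1)$ is Galois with group $(\ZZ/2)^2$. The same argument applies to each of the six functions.

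Let $\sigma_{ij}$ be the involution of $K$ with fixed field $\CC(a_i,b_j)$. Each row and each column of the array $(\sigma_{ij})$ lists the three non-trivial elements of a group $(\ZZ/2)^2$. So
\[
\sigma_{11}\sigma_{12}\sigma_{21}\sigma_{22}=\sigma_{13}\sigma_{23}=\sigma_{33}=\sigma_{31}\sigma_{32}=\sigma_{11}\sigma_{21}\sigma_{12}\sigma_{22},
\]
and $\sigma_{12}$ commutes with $\sigma_{21}$. By symmetry all the $\sigma_{ij}$ commute, and they generate a group $G\cong(\ZZ/2)^s$. Let $G_i$ be the Galois group of $K/\CC(a_i)$. The $G_i$ meet pairwise trivially, because if $\sigma_{ij}$ fixes $a_{i'}$ then it equals $\sigma_{i'j}$. Hence $s\ge4$.

The local monodromies of $\Gamma\to\Gamma/G\cong\PP^1$ at its branch points generate $G$ and have product $1$. So there are at least $5$ of them. Each lies in at most one $G_i$, so the numbers of branch points of the three Galois covers $\Gamma/G_i\to\Gamma/G$ add up to at least $10$. But $\Gamma/G_i\cong\PP^1$, and by Riemann--Hurwitz a Galois cover $\PP^1\to\PP^1$ has at most $3$ branch points. This is a contradiction.
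\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morin}]
Let $C$ be an irreducible curve of pairwise incident planes which lies in no $J_v$, $\Gr(3,E)$ or $I_U$. We use the following elementary fact: if a family of $r$-dimensional subspaces meet pairwise in dimension at least $r-1$, then they all contain one $(r-1)$-dimensional subspace or all lie in one $(r+1)$-dimensional subspace.

Taking $r=3$, we see that two general planes of $C$ meet in dimension $1$. For general $W\in C$, let $P_W\subset W$ be the span of the one-dimensional intersections $W\cap W'$, $W'\in C$. If $\dim P_W=1$, then $C$ lies in some $J_v$. If $\dim P_W=2$, the spaces $P_W$ meet pairwise, and the fact with $r=2$ puts $C$ in some $J_v$ or $I_U$. Hence $P_W=W$. In other words, a general plane of $C$ is spanned by its intersections with three other general planes of $C$. The same holds for the dual curve.

\heading{Coordinates} Choose general $W_1,\dots,W_4\in C$. From now on $\{i,j,k\}=\{1,2,3\}$. Let $e_i$ span $W_j\cap W_k$, and let $f_i$ span $W_i\cap W_4$. Then
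\[
W_j=\la e_i,e_k,f_j\ra,\qquad W_4=\la f_1,f_2,f_3\ra .
\]
The space $W_1+W_2+W_3$ contains the general plane of $C$, so it equals $V$. Thus our six vectors form a basis. Like $W_4$, a general $W\in C$ is transversal to $\la e_1,e_2,e_3\ra$. Since it meets each $W_j$, it is spanned by three vectors
\[
w_j=f_j+m_{ij}e_i+m_{kj}e_k\in W_j .
\]
The six $m_{ij}$ are rational functions on $C$ that generate its function field. Because $P_{W_j}=W_j$,
\begin{equation}\label{indep}
1,\ m_{ij},\ m_{kj}\quad\text{are linearly independent.}
\end{equation}
Regard the $m_{ij}$ as the entries of a matrix $m$ with zero diagonal. Pairwise incidence says that $\det(m(x)-m(y))=0$, that is,
\begin{equation}\label{incidence}
\Delta m_{12}\,\Delta m_{23}\,\Delta m_{31}+\Delta m_{21}\,\Delta m_{32}\,\Delta m_{13}=0 .
\end{equation}

The function $m_{ij}$ is a coordinate of the image of $W\cap W_j$ in the projective line $\PP(W_j/(W_i\cap W_j))$. So the degrees of the $m_{ij}$, and the relations $\sim$ among them, depend only on $(W_1,W_2,W_3)\in C^3$, and they do so constructibly. They are therefore constant on a dense open subset of $C^3$, which we may take to be invariant under permutations. For our general triple, they are thus unchanged when the indices are permuted. In particular all $m_{ij}$ have the same degree. By Lemma~\ref{lmm:functional}, one of the following three relations holds for some $i,j,k$, and then it holds for all $i,j,k$.

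\heading{$m_{ij}\sim m_{ji}$} Both functions vanish at $W_4$ and have a pole at $W_k$, so $m_{ji}=c_{ij}m_{ij}$ with $c_{ij}\in\CC^*$. By~\eqref{incidence}, $c_{12}c_{23}c_{31}=-1$. So there are $d_1,d_2,d_3\in\CC^*$ with $d_im_{ij}+d_jm_{ji}=0$ for all $i\ne j$. Take the symmetric form on $V$ that pairs $e_i$ with $f_i$ to $d_i$, and vanishes on all other pairs of basis vectors. It is non-degenerate, and it vanishes on $\la w_1,w_2,w_3\ra$. Hence the planes of $C$ lie on a smooth quadric, and $C$ lies in a model of Type ${\bf S}$.

\heading{$m_{ij}\sim m_{kj}$} By~\eqref{indep} the M\"obius transformation is not affine. So $(m_{ij}-c)(m_{kj}-c')$ is a non-zero constant for suitable $c,c'\in\CC$. After adding to $f_j$ an element of $\la e_i,e_k\ra$ and rescaling it, we may assume that $m_{ij}m_{kj}=1$ for each $j$. Then~\eqref{incidence} becomes $\lambda(x)\lambda(y)=1$, where $\lambda:=m_{12}m_{23}m_{31}$. So $\lambda=\pm1$, and changing the sign of $f_1$ if necessary we get $\lambda=1$. We can now write $m_{ij}=u_k/u_i$ for rational functions $u_1,u_2,u_3$. Identify $V$ with $\Sym^2\la z_1,z_2,z_3\ra$ by $e_i=z_i^2$ and $f_j=-2z_iz_k$. Then
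\[
u_iu_k\,w_j=(u_kz_i-u_iz_k)^2 .
\]
Hence $W=h(\varphi)$, where $\varphi(z_i)=u_i(W)$, and $C$ lies in a model of Type ${\bf T}^\vee$.

\heading{$m_{ij}\sim m_{ik}$} For the dual curve use the planes $\Ann W_1,\dots,\Ann W_4$. The vectors $f_i^*,e_i^*$ of the dual basis take the roles of $e_i,f_i$, and the matrix $m$ becomes $-m^T$. So the dual curve falls under the previous case, and $C$ lies in a model of Type ${\bf T}$.
\end{proof}

\end{document}
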